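\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,algorithm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\cD}{\mathcal D}
\newcommand{\tO}{\widetilde O}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\title{Sublinear local algorithms for the Hamilton cycle problem\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of reporting the two neighbors of a given vertex on a Hamilton cycle of $G\sim G(n,p)$ without constructing the cycle. Different calls share random bits but no memory, and all of them must agree on one cycle. We show that for every $p$, provided that $G$ has minimum degree at least 2, this can be done w.h.p.\ with $O(n^{1-c})$ queries to the sorted adjacency lists or $O(n^{1-c}/p)$ queries to the adjacency matrix, where $c>0$ is an absolute constant. When $np$ and $1/p$ exceed every power of $\log n$ we determine the optimal costs. They are $p^{-1/2+o(1)}$ and $p^{-3/2+o(1)}$ respectively.
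\end{abstract}

\section{Introduction}
Deciding whether a graph has a Hamilton cycle is $\mathcal{NP}$-complete, but the problem is easy for random graphs. Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{Bol} showed that w.h.p.\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$.} $G\sim G(n,p)$ is Hamiltonian unless it has a vertex of degree less than 2. Bollob\'as, Fenner and Frieze \cite{BFF}, following Angluin and Valiant \cite{AV}, showed that the cycle can be found in polynomial time. See \cite{Fri} for a survey.

Much of the later work asks how fast this can be done. Given the adjacency matrix, time $O(n/p)$ was reached for successively smaller $p$ by Gurevich and Shelah \cite{GS}, Thomason \cite{Tho}, and Alon and Krivelevich \cite{AK}. Given randomly ordered adjacency lists, Nenadov, Steger and Su \cite{NSS} reached time $O(n)$ for $p\ge C\log n/n$. Anastos \cite{Ana1} obtained both bounds for all $p$ with deterministic algorithms; see also \cite{Ana2,FKSV}. These bounds are optimal for an algorithm that outputs the whole cycle, simply because the cycle has $n$ edges.

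This leaves open how much work is needed to find \emph{one part} of a Hamilton cycle. The standard framework for such questions is that of local computation algorithms \cite{RTVX,ARVX}, whose study on random inputs was begun by Biswas et al.\ \cite{Bis}. Local algorithms are known for maximal independent sets \cite{Gha}, for sparse spanning subgraphs \cite{LRR,Bis} and, by recent work of Peng and Wang \cite{PW}, for spanning trees of expanders and random graphs. A Hamilton cycle is much more rigid than these objects. Every degree must be exactly 2, and no call sees enough of the graph to check that the answers form one cycle rather than several.

We know of no earlier results on local computation of Hamilton cycles. There is an easy baseline. One can cut $[n]$ into blocks of $C\log n/p$ vertices and solve a whole block in each call. Up to logarithms this takes $p^{-1}$ queries to sorted lists or $p^{-2}$ queries to the matrix, and near the threshold it saves nothing. The table compares earlier results with ours.

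\begin{center}\small
\begin{tabular}{lllll}
\hline
\textbf{Source}&\textbf{Output}&\textbf{Lists}&\textbf{Matrix}&\textbf{Range}\\\hline
Bollob\'as, Fenner, Frieze \cite{BFF}&whole cycle&$n^{4+o(1)}$&$n^{4+o(1)}$&all $p$\\
Alon, Krivelevich \cite{AK}&whole cycle&&$O(n/p)$&$p\ge70n^{-1/2}$\\
Nenadov, Steger, Su \cite{NSS}&whole cycle&$O(n)$&&$np\ge C\log n$\\
Anastos \cite{Ana1}&whole cycle&$O(n)$&$O(n/p)$&all $p$\\\hline
Theorem \ref{thm:all} (queries)&one vertex&$O(n^{1-c})$&$O(n^{1-c}/p)$&all $p$\\
Theorem \ref{thm:upper} (time)&one vertex&$\tO(p^{-1/2-\eta})$&$\tO(p^{-3/2-\eta})$&$np\ge\log^Cn$\\\hline
\end{tabular}
\end{center}

\subsection{Our results}
A \emph{local algorithm} receives $n$, $p$, a vertex $v$, query access to $G$, and a read-only table of random numbers. It returns two vertices or FAILURE. The table is the same in all calls, and nothing else is kept between calls. The algorithm \emph{describes} a 2-factor $H$ of $G$ if it returns $N_H(v)$ for every $v\in[n]$. Probabilities refer to both $G$ and the table. A call that exceeds its budget is aborted, so cost bounds hold for every call.

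A query $(v,x)$ to the \emph{sorted adjacency lists} returns the least neighbor of $v$ that is at least $x$, if there is one. The notation $\tO$ hides a fixed power of $\log n$.

\begin{theorem}\label{thm:all}
There are a constant $c>0$ and a local algorithm with the following property. For every $p=p(n)$, if $G\sim G(n,p)$ then w.h.p.\ either $\delta(G)<2$ or the algorithm describes a Hamilton cycle of $G$. Each call makes $O(n^{1-c})$ queries to the sorted adjacency lists, or $O(n^{1-c}/p)$ queries to the adjacency matrix.
\end{theorem}

Slightly above the threshold a square root of the baseline number of list queries is enough.

\begin{theorem}\label{thm:upper}
For every $\eta>0$ there are a constant $C$ and a local algorithm that w.h.p.\ describes a Hamilton cycle of $G\sim G(n,p)$ whenever $np\ge\log^Cn$. Each call runs in time $\tO(p^{-1/2-\eta})$ given the sorted adjacency lists, and in time $\tO(p^{-3/2-\eta})$ given the adjacency matrix.
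\end{theorem}

Neither exponent can be improved, even if any 2-factor is accepted.

\begin{theorem}\label{thm:lower}
Fix $0<\eta<1/2$, let $p=o(1)$ and put $t=\min\{p^{-1/2},n^{1/2-\eta}\}$. Consider a local algorithm that queries the adjacency matrix of $G\sim G(n,p)$. Suppose that (i) every call reads at most $t$ entries equal to 1, or that (ii) every call reads at most $t/p$ entries. Then it describes a 2-factor of $G$ with probability $o(1)$.
\end{theorem}

A query to a sorted list can be simulated by scanning a row of the matrix up to the first 1. Sorted and randomly ordered lists simulate each other with overhead $O(\Delta(G))$, by reading whole lists. Hence Theorem \ref{thm:all} also holds for the randomly ordered lists of \cite{NSS,Ana1} when $np\le n^{c/2}$, with $c/2$ in place of $c$. We also obtain the following.

\begin{corollary}
Suppose that $np$ and $1/p$ grow faster than every power of $\log n$. The least cost per call at which a Hamilton cycle of $G(n,p)$ can be described w.h.p.\ is $p^{-1/2+o(1)}$ for sorted lists and $p^{-3/2+o(1)}$ for the adjacency matrix. If also $np=n^{o(1)}$, it is $n^{1/2+o(1)}$ for randomly ordered lists.
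\end{corollary}

Unlike the algorithms of \cite{Ana1}, ours are randomized. Theorem \ref{thm:all} bounds queries, and we do not claim sublinear running time near the threshold. There the optimal exponent of $n$ for lists lies between $1/2$ and $1-c$, and we have not determined it.

We prove Theorem \ref{thm:upper} in Section \ref{sec:dense}. In a sparse random graph on $b$ vertices, a path with prescribed ends can be found in about $\sqrt b$ steps by searching from both ends. A search that consulted an earlier search at every step would cost $b$. We avoid this by taking all paths from fixed families that have few members through each vertex.

Near the threshold the degrees are too small for this method, and in Section \ref{sec:sparse} we prove Theorem \ref{thm:all} differently. Every call rebuilds the same switching network on $n^{1-a+o(1)}$ vertices. The other vertices are covered by paths of length $n^{O(a)}$ that end in the network, and each switch depends on only about $\sqrt n$ of these paths. In Section \ref{sec:lower} we prove Theorem \ref{thm:lower} by comparing $G$ with a slightly unbalanced bipartite graph.

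Several ingredients have precedents. Absorption goes back to \cite{RRS}, and our absorber is a variant of those in \cite{KO,Mon}. A network for relinking paths is used in \cite{DMMPS}, and short augmenting paths are used to build matchings locally in \cite{LN}. The difficulty of telling a random graph from a random bipartite one underlies the testing lower bounds of \cite{GR,BT}.

Throughout, $n$ is large, $L=\lceil\log n\rceil$, and inessential rounding is ignored. An event holds \emph{with very high probability} (w.v.h.p.) if it has probability $1-O(n^{-2})$. We use the usual Chernoff bounds, including the following form. If $X$ is a sum of independent variables with values in $[0,K]$, then
\begin{equation}\label{eq:chernoff}
\Pr(X\ge y)\le2^{-y/K}\qquad\text{for }y\ge6\E X.
\end{equation}
We also use Janson's inequality \cite{JLR}. If $X$ counts the members of a family of graphs that appear in a binomial random graph, then $\Pr(X=0)\le\exp(-(\E X)^2/2\bar\Delta)$. Here $\bar\Delta$ is the expected number of ordered pairs of appearing members, equal or not, that share an edge. Our last tool is the following.

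\begin{theorem}[Ghaffari \cite{Gha}]\label{thm:mis}
For graphs with $n^{O(1)}$ vertices and maximum degree at most $\Delta$, there is a local algorithm that answers whether a given vertex is in a maximal independent set. With probability at least $1-n^{-10}$, all answers agree with one such set and every call makes $(\Delta\log n)^{O(1)}$ adjacency list queries.
\end{theorem}

This algorithm simulates $O(\log\Delta)$ distributed rounds and finishes greedily on a small component, so its running time is also $(\Delta\log n)^{O(1)}$. Applied to a line graph it gives a maximal matching.

\section{Hamilton cycles when $np\ge\log^Cn$}\label{sec:dense}
Fix a large integer $A$, let $D=L^{10A+30}$ and suppose that $np\ge3D$. Cut the cyclic sequence $1,\dots,n$ into $\lfloor np/D\rfloor$ nearly equal intervals, with consecutive intervals sharing an end vertex. Each interval, or \emph{block}, has between $D/p$ and $2D/p$ vertices. It suffices to describe in each block, w.v.h.p., a Hamilton path between its two ends. We fix a block and rename its vertices $1,\dots,b$.

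W.v.h.p.\ all degrees in the block are $\tO(1)$. A \emph{step} consists of reading $\tO(1)$ neighborhoods in the block and doing $\tO(1)$ computation. It takes time $\tO(1)$ with sorted lists and $\tO(b)$ with the matrix. We show that a call needs $\tO(b^{1/2+O(1/A)})$ steps, where the constant in $O(1/A)$ is absolute. Theorem \ref{thm:upper} follows by taking $A$ large.

We begin with two lemmas, which are proved in Appendix \ref{app}. In both, $F$ is a digraph, possibly with loops, whose in- and out-degrees are $\tO(1)$ and whose neighborhoods can be read in one step. The sets and $F$ are fixed before $\Gamma$ is exposed.

\begin{lemma}\label{lem:list}
Let $T,W_1,\dots,W_h\subseteq[b]$ be disjoint, with $2\le h\le L$ and $|W_i|\le m\le b$, and let $F$ have vertex set $T$. Let $\Gamma\sim G(b,q)$, where $bq=\tO(1)$ and $g=mq\ge L$. Call $u,w_1,\dots,w_h,v$ a \emph{candidate} if $(u,v)\in F$, each $w_i\in W_i$, and consecutive vertices are adjacent in $\Gamma$. W.v.h.p.\ every vertex lies on at most
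$$\Lambda=\tO\big(L^{2h}\max\{1,g^h/m\}\big)$$
candidates, and these can be listed in $\tO((20g)^{h/2}+\Lambda)$ steps.
\end{lemma}

A \emph{demand} is an ordered pair $(u,v)$ of vertices. We allow $u=v$, in which case $u$ appears in it twice. A \emph{route} for it is a path from $u$ to $v$, or a cycle through $u$ if $u=v$.

\begin{lemma}\label{lem:route}
Fix $A\ge1$. Let $\Gamma$ be a binomial random graph on at most $n$ vertices with edge probability $q$, and let $W\subseteq V(\Gamma)$ satisfy $q|W|\ge L^{10A}$. Let $\cD$ be a set of at most $|W|/L^4$ demands on $V(\Gamma)\setminus W$, in which every vertex appears at most twice. For some even $h$ with $6\le h\le L$, the following hold w.v.h.p.
\begin{enumerate}[(a)]
\item The demands have routes with disjoint interiors, each interior consisting of $h$ vertices of $W$.
\item Suppose also that $V(\Gamma)=[b]$, $bq=\tO(1)$ and $\cD\subseteq F$. Then the routes containing a given vertex can be found with $\tO(b^{1/2+O(1/A)})$ steps and $\tO(b^{O(1/A)})$ tests of whether an arc of $F$ is in $\cD$.
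\end{enumerate}
\end{lemma}

An \emph{absorber} for a vertex $r$ consists of a cycle $r\,y_1y_2\cdots y_{2t}\,r$, where $t\ge2$, together with \emph{wires}. These are internally disjoint paths, with interiors off the cycle, that join $y_{2i}$ to $y_{2i+3}$ for $1\le i\le t-2$, and $y_{2t-2}$ to $y_{2t}$.

\begin{observation}\label{obs:abs}
An absorber has a $y_1$--$y_3$ path through all of its vertices, and another through all of its vertices except $r$.
\end{observation}
\begin{proof}
Writing $\sim$ for a wire, the first path is $y_3y_2\sim y_5y_4\sim\dots\sim y_{2t-1}y_{2t-2}\sim y_{2t}\,r\,y_1$. For the second, let $e_i=y_{2i-1}y_{2i}$. The wires join $e_i$ to $e_{i+2}$ and $e_{t-1}$ to $e_t$. Go up through $e_1,e_3,\dots$, cross the last wire, and come down through $\dots,e_4,e_2$.
\end{proof}

Given disjoint absorbers for all $r$ in a set $R$, we can join them in series by further paths, called \emph{links}, starting at a vertex $x$ and ending at a vertex $y$. The result is an \emph{absorbing path} for $R$ from $x$ to $y$. It can be traversed so as to cover all of its vertices outside $R$ together with any prescribed subset of $R\setminus\{x,y\}$, and no other interior vertex.

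\subsection{Phase 1: Building an absorbing path}
Use the random table to obtain, inside the block, four subgraphs $G_1,\dots,G_4$ of $G$ that are independent copies of $G(b,p/4)$. Define the following disjoint subsets of $\{3,\dots,b-1\}$:
$$W'=\{v\equiv3\bmod10\},\qquad W''=\{v\equiv4\bmod10\},$$
$$R=\{v\equiv5\bmod10L^6\},\qquad Y=\{v\equiv6\bmod10L^{12}\}.$$
Two vertices are \emph{close} if their cyclic distance modulo $b$ is at most $L^{13}$.

We apply Lemma \ref{lem:route} twice. First we route the demands $(r,r)$, $r\in R$, through $W'$ in $G_1$. Here $F$ consists of these loops, and we obtain disjoint odd cycles. Then we route through $W''$ in $G_2$ the wires for these cycles and the links of an absorbing path from $1$ to $2$, taking $R$ in increasing order. There are at most $L|R|\le|W''|/L^4$ such demands. For $F$ we take the pairs $(x,y)$ such that some vertex within $G_1$-distance 3 of $x$ is close to some vertex within $G_1$-distance 3 of $y$. An arc $(x,y)$ of $F$ is tested by finding the cycles through $x$ and $y$.

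Thus w.v.h.p.\ the absorbing path exists, and the role of any vertex in it can be found in $\tO(b^{1/2+O(1/A)})$ steps. A vertex is \emph{free} if it is not in $Y\cup\{b\}$ and not in the absorbing path, which contains $R\cup\{1,2\}$.

\subsection{Phase 2: Covering almost all of the free vertices}
Let
$$\e=L^{-12},\qquad s=\lceil\e b\rceil,\qquad\gamma=sp/4,\qquad\ell=\lceil\log b/\log\gamma\rceil.$$
Then $L^{10A}\le\gamma<b$ and $2\le\ell<L$.

\begin{algorithm}[H]
\caption{Pack}
\begin{enumerate}
\item Give each vertex of $[b]$ an independent uniform label from $\{0,\dots,\ell\}$. Let $x_1<\dots<x_K$ be the free vertices with label 0. For $j\ge1$ let $V_j$ be the set of free vertices with label $j$.
\item Call a path $x_i,w_1,\dots,w_\ell,x_{i+1}$ of $G_3$ \emph{valid} if $w_j\in V_j$ for all $j$. Two valid paths \emph{conflict} if they have the same ends or share an interior vertex.
\item Use Theorem \ref{thm:mis} to select a maximal conflict-free family of valid paths.
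\end{enumerate}
\end{algorithm}

Among any $L^3$ consecutive vertices at least half are free. By the Chernoff bounds, w.v.h.p.\ every such interval contains some $x_i$, and the numbers $K-1,|V_1|,\dots,|V_\ell|$ differ by at most $s$.

\begin{lemma}\label{lem:pack}
W.v.h.p.\ the unserved pairs $(x_i,x_{i+1})$ and the uncovered vertices of $V_1\cup\dots\cup V_\ell$ number at most $2Ls$ in total. The selected paths through a given vertex can be found in $\tO(b^{1/2+O(1/A)})$ steps.
\end{lemma}
\begin{proof}
Fix $s$ of the pairs, and fix $s$-subsets $S_j\subseteq V_j$. Regard each pair as a single vertex, joined to $S_1$ through its first member and to $S_\ell$ through its second. Valid paths on these sets then correspond to cycles of length $\ell+1$ in a random subgraph, with edge probability $p/4$, of a blow-up of $C_{\ell+1}$. Their expected number is $\mu=\gamma^{\ell+1}\ge s\gamma$.

Any $j$ edges of such a cycle, where $1\le j\le\ell$, cover at least $j+1$ vertices. Hence
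$$\bar\Delta\le\mu+\mu\sum_{j=1}^{\ell}L^js^{\ell-j}(p/4)^{\ell+1-j}=\mu+\frac{\mu^2}{s}\sum_{j=1}^\ell\Big(\frac L\gamma\Big)^j\le\frac{3L\mu^2}{s\gamma}.$$
By Janson's inequality there is no such cycle with probability at most $\exp(-s\gamma/6L)\le e^{-2b}$. There are at most $2^b$ choices of the pairs and sets, so w.v.h.p.\ every choice carries a valid path.

By maximality, one of the $\ell+1$ classes (the pairs, or some $V_j$) has fewer than $s$ unused members. Each selected path uses one member of each class, so every class has at most $2s$ unused members.

For the second claim apply Lemma \ref{lem:list} to the label classes, with $h=\ell$ and $m=b$, and with $F$ consisting of the close pairs. We have $g=bp/4\le\gamma L^{12}$ and $L^\ell=\tO(b^{1/(10A)})$. So $g^\ell=\tO(b^{1+2/A})$ and $\Lambda=\tO(b^{O(1/A)})$. Every valid path is a candidate, and a candidate can be tested for validity by asking whether $\tO(1)$ vertices are free. The conflict graph therefore has maximum degree $\tO(b^{O(1/A)})$, and each of its adjacency lists can be computed in $\tO(b^{1/2+O(1/A)})$ steps. Theorem \ref{thm:mis} completes the proof.
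\end{proof}

\subsection{Phase 3: Linking the pieces}
Let $z_1<\dots<z_J$ be the vertices of $Y$ together with the uncovered vertices of $V_1\cup\dots\cup V_\ell$. Consider the sequence
$$2,\ x_1,\dots,x_K,\ z_1,\dots,z_J,\ b,$$
and let $\cD$ consist of its consecutive pairs that were not served in Phase 2. By Lemma \ref{lem:pack}, $|\cD|=O(b/L^{11})$, so $|\cD|\le|R|/L^4$. All of these pairs are close; this is the purpose of $Y$. Whether a close pair is in $\cD$ is determined by the roles of $\tO(1)$ vertices in Phases 1 and 2.

As $p|R|/4\ge L^{10A}$, Lemma \ref{lem:route} routes $\cD$ through $R$ in $G_4$. This gives a path from $2$ to $b$. We precede it by the traversal of the absorbing path that covers exactly the unused vertices of $R$, and obtain a Hamilton path from $1$ to $b$.

To find the neighbors of $v$ on this path, we find the routes and selected paths that contain $v$. If $v$ lies on the cycle of the absorber for some $r$, we also ask whether $r$ is used in Phase 3. There are four levels of computation: cycles, wires and links, Pack, and Phase 3. Each takes $\tO(b^{1/2+O(1/A)})$ steps of its own and makes $\tO(b^{O(1/A)})$ calls to earlier levels. The total is $\tO(b^{1/2+O(1/A)})$ steps, which proves Theorem \ref{thm:upper}.\qed

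\section{Hamilton cycles near the threshold}\label{sec:sparse}
Let $C$ be given by Theorem \ref{thm:upper} for $\eta=1/4$. Until the last subsection we assume that
$$0.999\log n\le np\le\log^Cn.$$
We measure cost by the number of neighborhoods that are \emph{read}. We fix a small constant $a>0$. Constants in exponents of the form $O(a)$ do not depend on $a$.

Define $\lambda$ by $1-p=e^{-2\lambda/n}$, so that $\lambda\ge0.499\log n$. For each ordered pair $(u,v)$, with $u=v$ allowed, take an independent Poisson$(\lambda/n)$ number of arcs from $u$ to $v$. The underlying simple graph is $G(n,p)$. Conversely, given $G$, we generate the arcs from their conditional distribution, pair by pair, using the random table.

Each arc is independently given type $i$ with probability $1/\lambda$, for $i=1,\dots,9$, and is otherwise called a \emph{pointer}. The arcs of type $i$ form a binomial random graph $G_i$ with edge probability at least $1/n$. Each vertex has Poisson$(\lambda-9)$ pointers, which we order randomly, and their targets are independent and uniform. Let $S$ be the set of vertices with fewer than $5\sqrt L$ pointers, and let $V=[n]\setminus S$. The next lemma is proved in Appendix \ref{app}.

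\begin{lemma}\label{lem:typical}
W.h.p.\ the following hold.
\begin{enumerate}[(a)]
\item $\Delta(G)=\tO(1)$ and $|S|\le n^{0.52}$.
\item No vertex is within distance 4 of three vertices of $S$.
\item No two vertices of degree less than 10 are within distance 2.
\item No vertex of $V$ has three pointers into $S$.
\end{enumerate}
\end{lemma}

Suppose that $\delta(G)\ge2$. By (b), $S$ splits into clusters of one or two vertices, with different clusters at distance at least 3. In each cluster, a vertex $u$ of least degree picks two neighbors. If there is a second vertex $u'$, it has degree at least 10 by (c). It picks one neighbor if it was picked by $u$, and two otherwise, avoiding $u$ and the picks of $u$. This gives disjoint \emph{$S$-paths} whose interiors partition $S$ and whose ends lie in $V$. The $S$-path through a vertex can be found with $\tO(1)$ reads.

We condition on the number of pointers of every vertex and on all arcs that meet $S$. These determine the $S$-paths. We discard the pointers into $S$. The remaining pointers from $V$ are independent and uniform on $V$, and the graphs $G_i[V]$ are still independent and binomial.

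Give each vertex of $V$ two \emph{slots}, and let $\Sigma$ be the set of slots, so $n\le|\Sigma|\le2n$. Direct each pointer to a random slot of its target, and assign to each slot $2\sqrt L$ of the pointers of its vertex. Every slot now has a list of independent uniform pointers into $\Sigma$. A \emph{fresh} pointer is one in a position of the list that has not been used before. With $k=\lceil L^{0.001}\rceil$, we shall use $\sqrt L+O(k\log\log n)\le2\sqrt L$ positions in all.

Our basic operation is \emph{growing trees}. It takes a matching $M$ on $\Sigma$, a set $X$ of unmatched slots called \emph{roots}, and a size $s=k^d$ with $d\ge1$. Let $f_1(\sigma),\dots,f_k(\sigma)$ be fresh pointers of the slot $\sigma$. A \emph{node} is a pair $(x,w)$, where $x\in X$ and $w$ is a word over $[k]$ of length at most $d$. Its \emph{position} is defined by
$$\pi(x,\emptyset)=x,\qquad\pi(x,wi)=M\big(f_i(\pi(x,w))\big),$$
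where $M(\sigma)$ is the partner of $\sigma$. The position is undefined if this process meets an unmatched slot.

A non-root node is \emph{clean} if its position is defined and lies in an edge of $M$ that contains the position of no other node. A \emph{leaf}, meaning a node with $|w|=d$, is \emph{good} if all non-root nodes on its branch are clean. We identify a good leaf with its position. Its branch is an $M$-alternating path, and good branches of different roots are disjoint. A root is \emph{rich} if it has at least $s/2k$ good leaves.

\begin{lemma}\label{lem:trees}
Suppose that at most $\theta n$ slots are unmatched and that $|X|\le\e n$. For every fixed $j\ge1$, a given root fails to be rich with probability $O\big((d(\theta+\e s))^j\big)$.
\end{lemma}

The proof is in Appendix \ref{app}. The edges of $M$ will always join slots of equal or adjacent vertices. So the good branches through a slot are determined by $M$ and $X$ within distance $O(d)$ in $G$. Since $\Delta(G)=k^{O(1)}$, this region has $s^{O(1)}$ vertices.

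\subsection{Phase 1: Building a switching network}
Every call carries out this phase in full. The following lemma shows that many demands can be routed together at sublinear cost.

\begin{lemma}\label{lem:batch}
Let $U\subseteq V$ have size at most $n^{1-a+o(1)}$, with membership testable by $\tO(1)$ reads. Consider a set of demands on $U$ in which every vertex appears at most twice. Using $k$ fresh pointers per slot and one unused graph $G_i$, we can w.h.p.\ find routes with disjoint interiors in $V\setminus U$, each of odd length between 7 and $O(L^2)$. This takes $n^{1-0.3a+o(1)}$ reads.
\end{lemma}
\begin{proof}
Call the first $n^{1-0.9a}$ vertices of $V\setminus U$ \emph{hubs}. Let $X$ contain one slot of each hub, and one slot for each appearance of a vertex in a demand. Let $M$ join the two slots of each vertex of $V\setminus U$ that is not a hub. Grow trees with $s=n^{0.6a+o(1)}$. By Lemma \ref{lem:trees} with $j=\lceil10/a\rceil$, w.h.p.\ all roots are rich.

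Keep $\lceil s/2k\rceil$ good leaves of each root. Their branches form trees of depth $d$ in $G$. These trees are disjoint, except that two of them may share a root vertex in $U$. Join two roots if $G_i$ has an edge between their sets of kept leaves. This defines a binomial random graph on $X$ with edge probability $n^{1.2a-1+o(1)}$, and it is computed with $\tO(|X|s)=n^{1-0.3a+o(1)}$ reads.

Apply Lemma \ref{lem:route}(a) to this graph, with $A=1$ and with $W$ the set of hub roots. Turn each resulting path into a route in $G$ by walking inside the trees. The route has an odd number of edges of $G_i$ between trees, $d$ edges in each of its two end trees, and an even number of edges in each hub tree.
\end{proof}

For $m$ a power of 2, the Bene\v s network has $O(m\log m)$ vertices and maximum degree 4, and it has $m$ inputs and $m$ outputs, all of degree 2. Every bijection from the inputs to the outputs is realized by vertex-disjoint paths \cite{Ben,Lei}. Add a perfect matching on the outputs. In the resulting graph, which we call a \emph{connector}, any disjoint pairs of inputs can be joined by disjoint paths that avoid the other inputs.

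Let $\kappa=\lceil n^{(1-a)/2}\rceil$ and $N=\kappa^2$. Take disjoint connectors $C_1,\dots,C_\kappa$, each with $\tO(\kappa)$ inputs. Among the inputs of $C_i$ we distinguish
\begin{itemize}
\item $\kappa$ \emph{ports};
\item two vertices $\mathrm{in}_i$ and $\mathrm{out}_i$;
\item vertices $e(i,j,t)$, for $j\in[\kappa]\setminus\{i\}$ and $t\le L^4$.
\end{itemize}
Add the edges $e(i,j,t)e(j,i,t)$, and the edges $\mathrm{out}_i\mathrm{in}_{i+1}$ for $i<\kappa$. The resulting graph has $\tO(N)$ vertices and maximum degree 4, so its edges split into seven matchings.

Place its vertices on the first vertices of $V$ that are not ends of $S$-paths. Seven applications of Lemma \ref{lem:batch} embed a subdivision of it in $G$. Let $R$ be the vertex set of this subdivision. An eighth application gives an odd cycle through each $r\in R$. A ninth gives the wires and links of an absorbing path for $R$ from $\mathrm{out}_\kappa$ to $\mathrm{in}_1$. Each time, $U$ consists of the ends of the $S$-paths and the vertices placed or used in routes so far. The subdivision and the absorbing path together form the \emph{network}, which has $n^{1-a+o(1)}$ vertices.

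\subsection{Phase 2: Covering the other vertices by paths}
A \emph{unit} is an $S$-path, or a vertex of $V$ that lies neither in the network nor on an $S$-path. Each unit has two \emph{live} slots: one at each end for an $S$-path, and both slots for a single vertex. Each port has one \emph{port slot}. Let $\Omega$ and $Z$ be the sets of live slots and port slots. Then $|Z|=N$ and $|\Sigma\setminus\Omega|\le n^{1-0.9a}$.

We construct a matching $M$ on $\Omega\cup Z$ whose edges follow pointers. It defines a multigraph on the units and ports, whose components are paths and cycles. Loops and double edges count as cycles. We want $M$ to cover $\Omega$ and to form no cycle.

Give the slots random distinct \emph{names}, using a uniform permutation of $[2n]$. All ties below are broken by names. Maximal matchings are computed by Theorem \ref{thm:mis}, which is shown only the names. (In the analysis we treat a failed application of that theorem as returning the empty matching.)

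\begin{algorithm}[H]
\caption{Cover}
\begin{enumerate}
\item Let $M$ be a maximal matching of the graph on $\Omega$ formed by $\sqrt L$ fresh pointers per slot. Set $\e=L^{-1/3}$.
\item While $\e>n^{-3a}$ do the following. Grow trees from the unmatched live slots, with $s$ the least power of $k$ that is at least $k\e^{-2/3}$. Give each good leaf a fresh pointer. Join two rich roots if such a pointer goes from a leaf of one to a good leaf of the other. Take a maximal matching of this graph on the rich roots, and augment $M$ along one corresponding path for each of its edges. Replace $\e$ by $\e^{1.2}$.
\item Delete each edge of $M$ independently with probability $n^{-3a}$.
\item Grow trees from the unmatched live slots, with $s$ the least power of $k$ that is at least $n^{1.5a}$. Give each good leaf a fresh pointer. Each root selects, if it can, a good leaf whose pointer hits an unmatched port slot that is hit by no leaf of another root. Augment $M$ along the selected paths.
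\item Delete one edge of $M$ from each cycle, and repeat line 4.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:cover}
W.h.p.\ after line 4 the matching $M$ covers $\Omega$, and it covers between $n^{1-3a}$ and $4n^{1-3a}$ port slots.
\end{lemma}
\begin{proof}
We first show that, at the start of each test of the condition in line 2, at most $\e n$ live slots are unmatched. For $\e=L^{-1/3}$ and $y=\e n$, the graph of line 1 has an independent set of size $y$ with probability at most
$$\binom{2n}{y}\exp\Big(-\frac{y(y-1)\sqrt L}{2n}\Big)=o(1).$$

Now consider one iteration. Since $k^2\le\e^{-0.01}$ we have $\e s\le\e^{0.3}$. We may also take $\theta=\e+n^{-0.9a}\le2\e^{0.3}$ and $d=O(\log(1/\e))$. Let $y=\e^{1.2}n/2$. By Lemma \ref{lem:trees} with $j=1$ and Markov's inequality, more than $y$ roots fail to be rich with probability $O(\e^{0.1}\log(1/\e))$. These bounds sum to $o(1)$ over the iterations.

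Each rich root has at least $r=\e^{-2/3}/2$ good leaves. Given the trees, the probability that some $y$ rich roots are pairwise non-adjacent is at most
$$\binom{\e n}{y}\exp\Big(-\frac{y(y-1)r^2}{2n}\Big)\le\Big(2e\,\e^{-0.2}\exp(-\e^{-2/15}/20)\Big)^y\le2^{-y}.$$
Otherwise the maximal matching misses fewer than $y$ rich roots, so at most $\e^{1.2}n$ live slots remain unmatched.

After line 2, $M$ has $(1-o(1))n$ edges. So after line 3, w.h.p.\ between $n^{1-3a}$ and $4n^{1-3a}$ live slots are unmatched. In line 4, w.h.p.\ all roots are rich, by Lemma \ref{lem:trees} with $j=\lceil10/a\rceil$. There are at most $n^{1-1.5a+o(1)}=o(N)$ leaves in all. Fix a root, and expose first the pointers of the leaves of the other roots. At least $N/2$ unmatched port slots are not hit by them. The good leaves of our root miss all of these slots with probability at most
$$\exp\Big(-\frac{s}{2k}\cdot\frac N{4n}\Big)=\exp(-n^{0.5a-o(1)}).$$
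So w.h.p.\ every root is matched.
\end{proof}

\begin{lemma}\label{lem:shape}
W.h.p.\ after line 4,
\begin{enumerate}[(i)]
\item every component has at most $n^{3a}L^2$ units;
\item there are at most $L^2$ cycles;
\item for all $i\ne j$, at most $L$ paths join a port of $C_i$ to a port of $C_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given Phase 1, the joint distribution of the fresh pointers and the names is invariant under all permutations of $\Omega$ and of $Z$. Lines 1--4 use nothing else about the slots, so the distribution of $M$ has the same invariance. No edge of $M$ lies inside $Z$ at this point. Condition on the event that $M$ covers $\Omega$ and a given number, at least $n^{1-3a}$, of port slots. Then $M$ is uniform among such matchings. Let $u=(1-o(1))n$ be the number of units.

For (i), follow a component from a given unit, exposing one partner at a time. Each partner is a port slot with conditional probability at least $n^{-3a}/3$. So a direction continues for $n^{3a}L^2/3$ steps with probability $e^{-\Omega(L^2)}$.

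For (ii), there are at most $(2u)^i/2i$ possible cycles on $i$ units, and each is present with probability at most $(2u-2i)^{-i}$. The expected number of cycles on at most $n^{3a}L^2$ units is therefore $O(L)$. Apply Markov's inequality.

For (iii), the ends of the paths form a uniform matching of a given size on the $N$ ports. So (iii) fails with probability at most $\kappa^2\binom\kappa L(2/\kappa)^L=o(1)$.
\end{proof}

\begin{lemma}\label{lem:paths}
W.h.p.\ Cover yields disjoint paths of $G$ that have their ends at ports, have no other vertex in the network, and cover all vertices outside the network. Each has length $\tO(n^{3a})$, and at most $L^4$ of them join any two given connectors. Given Phase 1, the final partner of any slot can be found with $n^{O(a)}$ reads.
\end{lemma}
\begin{proof}
In line 5 there are at most $2L^2$ roots. As in Lemma \ref{lem:cover}, w.h.p.\ all of them are matched. Their trees use $n^{1.5a+o(1)}$ pointers, and each component has $\tO(n^{3a})$ slots. So with probability $1-n^{6a-1+o(1)}$, no two of these pointers hit the same component, and none hits an opened cycle.

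In that case each augmenting path starts at an opened cycle, passes through components met by no other augmenting path, visits each of them once, and ends at an unused port. Adding the new edges to the forest of paths and opened cycles therefore gives a forest. The final $M$ is contained in this forest, so it forms no cycle. At most $2L^3$ old paths are altered, and they and the opened cycles are replaced by at most $3L^3$ new paths. The bounds on lengths and numbers now follow from Lemma \ref{lem:shape}.

After line 1, a partner can be found with $\tO(1)$ reads. In an iteration of line 2, the graph on the roots has degrees $s^{O(1)}=\e^{-O(1)}$, and each of its adjacency lists is determined by $s^{O(1)}$ old partners. Also $L\le\e^{-3}$. By Theorem \ref{thm:mis}, the iteration multiplies the cost by at most $\e^{-O(1)}$. The values of $\log(1/\e)$ grow geometrically and stay below $3a\log n$, so the product of these factors is $n^{O(a)}$. Line 4 multiplies the cost by $s^{O(1)}=n^{O(a)}$. In line 5 we decide whether an edge is deleted by walking along its component, and then repeat line 4. This is a further factor of $n^{O(a)}$.
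\end{proof}

\subsection{Phase 3: Merging the paths}
Consider a path $P$ from Phase 2 that joins $C_i$ to $C_j$, where $i<j$. Let $t\le L^4$ be its rank among the paths joining these two connectors, ordered by their ports in $C_i$. In $C_j$ we pair the end of $P$ with $e(j,i,t)$. We extend $P$ through this connection and through the edge $e(j,i,t)e(i,j,t)$. Both ends of the extended path are inputs of $C_i$.

Now let $P_1,\dots,P_m$ be the paths, extended or not, that have both ends in $C_i$, ordered and oriented by a fixed rule. In $C_i$ we pair $\mathrm{in}_i$ with the start of $P_1$, the end of each $P_l$ with the start of $P_{l+1}$, and the end of $P_m$ with $\mathrm{out}_i$. If $m=0$ we pair $\mathrm{in}_i$ with $\mathrm{out}_i$.

In each connector the chosen pairs are disjoint, and we join them by disjoint paths according to a fixed rule. With the edges $\mathrm{out}_i\mathrm{in}_{i+1}$, and after passing to the subdivision, this gives a path of $G$ from $\mathrm{in}_1$ to $\mathrm{out}_\kappa$ that contains all the paths of Phase 2. We close it with the traversal of the absorbing path that covers exactly the unused vertices of $R$. The result is a Hamilton cycle.

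A call at $v$ first performs Phase 1, with $n^{1-0.3a+o(1)}$ reads. If $v$ is outside the network, its neighbors are given by its $S$-path and the partners of its slots. If $v$ is in the network, its neighbors are determined by the pairs chosen in at most two connectors and, if $v$ is a port, by its partner.

The pairs chosen in $C_i$ depend only on the ends of the at most $\kappa$ paths that start at its ports. By Lemma \ref{lem:paths} we can follow all these paths with $\kappa n^{O(a)}=n^{1/2+O(a)}$ reads. For small $a$, a call therefore makes $n^{1-0.3a+o(1)}$ reads in total. A read costs $\tO(1)$ list queries, or $n=\tO(1/p)$ matrix queries.

\subsection{Small or large $p$}
If $np<0.999\log n$, then w.h.p.\ $G$ has an isolated vertex and there is nothing to prove. If $np>\log^Cn$, we use Theorem \ref{thm:upper} with $\eta=1/4$. It needs $\tO(n^{3/4})$ list queries or $\tO(n^{3/4}/p)$ matrix queries. Thus Theorem \ref{thm:all} holds with $c=a/4$.\qed

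\section{The lower bound}\label{sec:lower}
We fix the random table, so that the algorithm is deterministic. Our bounds will be uniform over this choice. Note that $t\to\infty$ and $t^2p\le1$, and put $\beta=t^{-1/2}$.

To \emph{test} a vertex $v$, call the algorithm at $v$ and check that it returns two distinct neighbors of $v$ in $G$. Then call it at both of them and check that both answers contain $v$. A test reads at most $5t$ ones in case (i), and at most $5t/p$ entries in case (ii). If the algorithm describes a 2-factor then all tests pass.

\begin{lemma}\label{lem:test}
Let $\rho$ assign values to some entries of the adjacency matrix, at most $\beta n/4$ of them equal to 1. Conditioned on $G$ agreeing with $\rho$, the test of a uniformly random vertex fails with probability at least $\beta^{1+\eta}/3$.
\end{lemma}
\begin{proof}
We define two distributions $P$ and $Q$ on graphs that agree with $\rho$. In both, each pair outside $\rho$ is \emph{marked} independently with probability $2p$. Each marked pair carries a bit, and it is an edge if its bit is 1. Under $P$ the bits are independent and fair, so $P$ is the conditional distribution in the lemma. Under $Q$ the vertices have independent spins $\sigma_v\in\{1,-1\}$ with mean $\beta$, and the bit of $uv$ is 1 exactly when $\sigma_u\ne\sigma_v$.

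Under $Q$, let $n_+$ and $n_-$ count the vertices of each spin. A positive vertex $v$ that passes its test has two neighbors $u$ whose answers contain $v$. At most $2n_-$ such pairs $(v,u)$ have $u$ negative. If $u$ is positive then $uv$ is an edge of $\rho$, and this accounts for at most $\beta n/2$ pairs. So at least $n_+-n_--\beta n/4$ vertices fail. Taking expectations, the test of a random vertex fails under $Q$ with probability at least $3\beta/4$.

Let $m=\lceil20t\rceil$. Stop the test if it meets an $(m+1)$th marked pair, before reading the bit of that pair. Let $\mathcal E$ be the event that the test fails or is stopped, so $Q(\mathcal E)\ge3\beta/4$. Under $P$ the test is stopped with probability $e^{-\Omega(t)}$, by the Chernoff bounds. Indeed, in case (i) at most $5t$ of $m$ fair bits would equal 1, and in case (ii) more than $m$ of $5t/p$ pairs would be marked.

The \emph{transcript} records the tested vertex and whether each queried pair is marked. For the first $m$ marked pairs, it also records the bit and the spins of both ends, which are then said to be \emph{seen}. A marked pair is a \emph{collision} if both of its ends were seen earlier. Under $P$ we generate the spins as we go. At a marked pair that is not a collision, give the unseen ends independent uniform spins, and let the bit be 1 if the two spins differ. At a collision, toss a fair coin. Each bit is fair given the past, so this does generate $P$.

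For a transcript that is possible under $Q$ and has $\xi$ collisions, the likelihood ratio $Q/P$ equals
$$\Phi=2^{\xi}\prod_{v\text{ seen}}(1+\beta\sigma_v).$$
At most $2m$ vertices are seen. So under $Q$, $\xi$ is dominated by $Bin(2m^2,2p)$, whose mean is $O(1)$. Hence $\E_Q4^{j\xi}=O(1)$ for every fixed $j$. Each newly seen spin is independent of the past, and $\E_Q(1+\beta\sigma_v)^{2j}=1+O(\beta^2)$. Hence
$$\E_Q\prod_{v\text{ seen}}(1+\beta\sigma_v)^{2j}\le(1+O(\beta^2))^{2m}=O(1).$$
By the Cauchy--Schwarz inequality $\E_Q\Phi^j=O(1)$. With $j=\lceil2/\eta\rceil$, Markov's inequality gives $Q(\Phi>\beta^{-\eta})=O(\beta^2)\le\beta/4$. Therefore
$$P(\mathcal E)\ge\beta^\eta\,Q(\mathcal E\text{ and }\Phi\le\beta^{-\eta})\ge\beta^{1+\eta}/2.$$
Subtracting the probability $e^{-\Omega(t)}$ of being stopped proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Test $r=\lfloor\beta n/40t\rfloor$ independent random vertices, one after another. In case (i) these tests read at most $5rt\le\beta n/8$ ones. In case (ii) the number of ones is dominated by $Bin(5rt/p,p)$, so it is at most $\beta n/4$ w.h.p. Before each test, apply Lemma \ref{lem:test} with $\rho$ consisting of the entries read so far. All tests pass with probability at most
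$$(1-\beta^{1+\eta}/3)^r+o(1).$$
Since $t\le n^{1/2-\eta}$, we have $r\beta^{1+\eta}=\Omega(nt^{-2-\eta/2})=\Omega(n^{\eta})$. So this probability is $o(1)$.
\end{proof}

\appendix
\section{Proofs of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Let $T'$ be a copy of $T$, and form a digraph
$$T\to W_1\to\dots\to W_h\to T'\to T.$$
The first $h+1$ stages use the edges of $\Gamma$, and they use disjoint sets of pairs because $h\ge2$. The last stage uses the reversed arcs of $F$. Candidates correspond to directed cycles of length $h+2$.

By \eqref{eq:chernoff}, w.v.h.p.\ every vertex has at most $20g$ neighbors in each $W_i$ and $\tO(1)$ neighbors in $T$. Then, for $j\le h+2$, there are $\tO((20g)^j)$ walks of length $j$ from or to any vertex. To list the cycles through $x$, enumerate the walks of length $\lceil h/2\rceil+1$ from $x$ and those of length $\lfloor h/2\rfloor+1$ to $x$, and match them by their other ends. Since $g=\tO(1)$, this takes the stated number of steps.

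To count these cycles, let $c_j(y)$ be the number of walks of length $j$ from $x$ to $y$, and let $K_j=\max_yc_j(y)$. Expose the stages in order, starting at $x$, and assume the degree bounds for the stages already exposed. At a stage that uses $\Gamma$, $c_{j+1}(y)$ is a sum of independent variables with values in $[0,K_j]$. Its mean is $q\sum_zc_j(z)\le\mu$, where $\mu=\tO(20^hg^h/m)$. By \eqref{eq:chernoff}, $K_{j+1}\le\max\{20LK_j,6\mu\}$ except with probability $n^{-12}$. The stage that uses $F$ multiplies $K_j$ by $\tO(1)$. So w.v.h.p., for all $x$,
$$K_{h+2}=\tO\big((20L)^h\max\{1,\mu\}\big)=\tO\big(L^{2h}\max\{1,g^h/m\}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:route}]
Let $m=\lfloor|W|/100L^2\rfloor$, and let $h$ be the largest even integer with $L^{A(h+1)}\le m/4$. Since $|W|\ge L^{10A}$ we have $6\le h\le L$. Define $g$ by $g^{h+1}=m/4$. Then $L^A\le g\le L^{2A}$, so $g/m\le q$. Use the random table to thin $\Gamma$ to edge probability $g/m$. Inside $W$ fix $100L$ disjoint \emph{copies}, each consisting of $h$ disjoint layers $W_1,\dots,W_h$ of size $m$.

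Consider one copy, and its candidates for demands in $\cD$. Call such a candidate \emph{lonely} if no other one serves the same demand or shares an interior vertex with it. The expected number of candidates for a given demand is $m^h(g/m)^{h+1}=1/4$. Condition on the presence of a particular candidate $P=w_0,\dots,w_{h+1}$. We show that it is lonely with probability at least $1/2$.

If another candidate serves the same demand, then some $w_i$ and $w_{i+l}$, with $l\ge2$, are joined by a path that follows the layers and has its interior off $P$. The expected number of such paths is at most
$$\sum_{l=2}^{h+1}(h+2-l)\frac{g^l}m\le\frac14\sum_{j\ge0}(j+1)g^{-j}\le0.3.$$

Suppose instead that a candidate for another demand $(u,v)$ meets the interior of $P$, first at $w_i$ and last at $w_{i'}$. The expected number of possible initial segments, from $u$ to $w_i$, is at most $g^i/m$. The only exception is when $u=w_0$ and $i=1$, and then there is exactly one. Likewise the expected number of final segments is at most $g^{h+1-i'}/m$, unless $v=w_{h+1}$ and $i'=h$. The two segments use disjoint pairs. The two exceptions cannot occur together, and at most four demands admit one of them. The total expectation is therefore at most
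$$|\cD|\sum_{1\le i\le i'\le h}\frac{g^{h+1-(i'-i)}}{m^2}+\frac{8g^h}m\le\frac{|\cD|h}{2m}+\frac2g=o(1).$$

A demand has at most one lonely candidate in a copy, so it has one with probability at least $1/8$. The copies are independent and $(7/8)^{100L}\le n^{-13}$. So w.v.h.p.\ every demand has a lonely candidate in some copy. We route it by the one in the first such copy. This proves (a).

For (b), apply Lemma \ref{lem:list} to each copy, with $T=[b]\setminus W$. Since $L^h\le b^{1/A}$ and $g^h\le m$, every vertex lies on $\tO(b^{2/A})$ candidates for arcs of $F$, and these can be listed in $\tO(b^{1/2+O(1/A)})$ steps. To find the route of a demand, list its candidates in each copy, list the candidates through their interior vertices, and test which of the corresponding arcs are in $\cD$. To find the routes containing a vertex, list the candidates through it, test their arcs, and find the routes of those that are demands.
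\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
Fix a set $U$ of bounded size. A vertex of $U$ has fewer than $5\sqrt L$ pointers leaving $U$ with probability at most $n^{-0.499+o(1)}\le n^{-0.49}$. These events are independent of each other and of the arcs inside $U$. Part (a) follows from the Chernoff and Markov inequalities.

If (b) fails, some tree of $G$ on at most 13 vertices contains three vertices of $S$. The expected number of such trees is $\tO(n)\cdot n^{-1.47}=o(1)$. A vertex has fewer than 10 neighbors outside $U$ with probability at most $n^{-0.999+o(1)}$, so in the same way (c) fails with probability $\tO(n)\cdot n^{-1.99}=o(1)$. If (b) holds and (d) fails, then some vertex has two pointers to the same vertex of $S$. The expected number of such pairs of vertices is at most $n^2(\lambda/n)^2n^{-0.49}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trees}]
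Fix $2j$ leaves of the root $x$ whose words have distinct first letters. In a first stage, expose their branches in turn, one pointer at a time. Call a pointer \emph{harmful}, and stop its branch, if it hits an unmatched slot or an edge of $M$ that has already been visited. In a second stage, expose the remaining pointers used by nodes, of which there are at most $2s|X|$. Call such a pointer harmful if it hits an edge visited in the first stage. Charge each harmful pointer to the branch that it stops, if any, and to the branch that first visited the edge it hits, if any.

We claim that an uncharged branch ends in a good leaf. Such a branch visits $d$ distinct edges of $M$, and of all the pointers used by nodes only its own hit these edges. Suppose that a node other than the $i$th node of the branch lies in the $i$th edge, with $i$ least. This node is reached by the $i$th pointer of the branch. So it has the same last letter as the $i$th node, and its parent has the same position as the parent of the $i$th node. If $i>1$, the two parents are equal by minimality. If $i=1$ they are equal because $x$ is unmatched, so only the root has position $x$. Hence the two nodes are equal, a contradiction.

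So if none of the $2j$ leaves is good, then at least $j$ pointers are harmful. Given the past, each of the at most $2jd$ pointers of the first stage is harmful with probability at most $\theta+4jd/n$. Each pointer of the second stage is harmful with probability at most $4jd/n$. As $\e n\ge1$ and $s\ge d$, these bounds sum to $\zeta=O(d(\theta+\e s))$. Thus at least $j$ pointers are harmful with probability at most $\zeta^j$.

If $x$ is not rich, then for each first letter more than half of the $s/k$ corresponding leaves are not good. Choose a random leaf for each of the first letters $1,\dots,2j$. Then none of the chosen leaves is good with probability at least $4^{-j}$. Hence $x$ fails to be rich with probability at most $(4\zeta)^j$.
\end{proof}

\end{document}
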